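\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage{paralist}
\usepackage{epigraph}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\defi}[1]{{\bfseries\upshape #1}}

\title[Resultants are rarely determinants]{Resultants are rarely determinants: A classification of determinantal formulas}
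\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sylvester wrote the resultant of two binary forms as a determinant, and it is an old question whether the resultant of $n+1$ forms of degree $d$ in $n+1$ variables can always be written as one. We show that it cannot. In characteristic zero, a homogeneous determinantal formula of size at least two exists if and only if $(n-3)d\le n-1$, that is, only in the cases already known.

This follows from a classification of the determinantal formulas for the Chow form of a smooth variety in a sufficiently positive embedding: each is produced from a line bundle by the geometric method. In particular, for almost all boundary formats, the tensor complexes of Berkesch Zamaere, Erman, Kummini and Sam account for every determinantal formula for the hyperdeterminant. The proof is an infinite descent by inner projection.
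\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\epigraph{Eliminate the eliminators of elimination theory.}{Shreeram Abhyankar}

The resultant of $n+1$ linear forms is a determinant, and so is the resultant of two binary forms. For $n+1$ forms of degree $d$ in $n+1$ variables, Cayley and Macaulay expressed the resultant $\Res_{n,d}$ as a quotient of determinants. A single determinant has been found in a few more cases, and it is a long-standing question whether one exists in general; see \cite[Chapter~3, \S4]{CLO} and \cite[Chapter~13]{GKZ}. In this paper we answer the question for all $n$ and $d$, over an algebraically closed field $\Bbbk$ of characteristic zero.

By a \defi{determinantal formula} for a form $\Theta$ we mean a square matrix $\Phi$ of size at least two such that
\begin{compactenum}[\rm (i)]
\item $\Phi$ represents a degree-preserving map of graded free modules,
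\item every nonzero entry of $\Phi$ has positive degree, and
\item $\det\Phi=\Theta$, up to a nonzero scalar.
\end{compactenum}
This includes arbitrary matrices of linear forms, matrices of B\'ezout type, and their hybrids. We assume no equivariance, and no bound on the size. Condition (ii) is a normalization: a constant entry can be removed by row and column operations, and we wish to exclude the $1\times1$ matrix $(\Theta)$. Two formulas are \defi{equivalent} if they differ by invertible graded row and column operations.

To motivate our results, we recall where the known formulas come from. Let $X\subseteq\PP(W)$ be a variety of dimension $n$. Its resultant $\Res_X$ is the irreducible polynomial on $W^{n+1}$ that vanishes when $n+1$ linear forms have a common zero on $X$. It is the Chow form of $X$, written in Stiefel coordinates. Veronese varieties give $\Res_{n,d}$, and Segre varieties give the hyperdeterminants of boundary format. The geometric method attaches a free complex $F(\LL)_\bullet$ to each line bundle $\LL$ on $X$ (see \S\ref{subsec:complex}).

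\begin{thm}[{\cite{GKZ,WZ,ES}}]\label{thm:known}
Let $X$ be smooth, of codimension at least two, and suppose that
\begin{equation}\label{eq:vanishing}
\rH^i(X,\LL(-j))=0\quad\text{whenever }0\le j\le n+1\text{ and }j-i\notin\{0,1\}.
\end{equation}
Then $F(\LL)_\bullet$ has two terms, and its differential is a determinantal formula for $\Res_X$.
\end{thm}

On the $d$th Veronese embedding of $\PP^n$, such a line bundle exists exactly when $(n-3)d\le n-1$. Our first result says that when this construction fails, every other construction fails too.

\begin{thm}\label{thm:resultant}
The resultant $\Res_{n,d}$ has a determinantal formula if and only if $(n-3)d\le n-1$. Equivalently, one exists exactly when $d=1$, or $n\le3$, or $(n,d)$ is one of $(4,2)$, $(4,3)$, $(5,2)$.
\end{thm}

For instance, the resultant of five quartics and the resultant of seven quadrics have no determinantal formula. We deduce this from a converse to Theorem~\ref{thm:known}.

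\begin{thm}\label{thm:main}
Let $X\subseteq\PP(W)$ be a smooth nondegenerate variety of dimension $n\ge2$, codimension $c$ and degree $\delta$. Assume that $X$ is cut out scheme-theoretically by quadrics, that it contains no linear space of dimension $n-1$, and that
\begin{equation}\label{eq:codim}
c\ \ge\ 2\lceil\log_2((n+1)\delta)\rceil+1.
\end{equation}
Then $\LL\mapsto F(\LL)_\bullet$ is a bijection from the line bundles satisfying \eqref{eq:vanishing} to the equivalence classes of determinantal formulas for $\Res_X$.
\end{thm}

Much work has gone into deciding when a given construction yields a square matrix. See Weyman--Zelevinsky \cite{WZ} and Dickenstein--Emiris \cite{DE} for multigraded systems, D'Andrea--Dickenstein \cite{DD} for the classical resultant, Khetan \cite{Kh} for toric surfaces, and Eisenbud--Schreyer \cite{ES} for Chow forms. In \cite{ES} the vanishing \eqref{eq:vanishing} leads to the notions of weakly Ulrich and Ulrich sheaves; the latter are now known not to exist on every variety (see the survey \cite{An}). These results concern matrices that come from sheaves on $X$. The point of Theorem~\ref{thm:main} is that an arbitrary formula comes from such a sheaf.

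\subsection{Classifying determinantal formulas}
The cokernel $N$ of a determinantal formula is a maximal Cohen--Macaulay module of rank one on the hypersurface $Y=V(\Res_X)$ (see \cite{Be}). This hypersurface has nodes in codimension one, along the locus $D$ of systems with two zeros. There are accordingly two kinds of formulas, and the proof has three parts.

\subsubsection*{Split formulas}
If $\Phi$ has corank two along $D$, then $N$ is a module over the normalization of $Y$. Representations of singular hypersurfaces with this property were studied by Kerner and Vinnikov \cite{KV}. In our case a class group computation and duality show that $\Phi$ is one of the matrices of Theorem~\ref{thm:known}.

\subsubsection*{Glued formulas}
If $\Phi$ has corank one along $D$, then $N$ is obtained by gluing the two sheets through $D$ by a rational function $g_1/g_2$. This is the description of generalized divisors on a nodal scheme from \cite{Ha94}. There are very many such modules, and the class group of the normalization does not detect them. In the spirit of Hartshorne's connectedness theorem \cite{Ha62}, we show that the Cohen--Macaulay property prevents the zeros and poles of $g_1/g_2$ from meeting, except at systems with a third zero.

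\subsubsection*{Descent}
The precise form of the last statement is an identity
\[
\Res_{X'}=\det\begin{pmatrix}g_1&h_1\\ g_2&h_2\end{pmatrix},
\]
where $X'$ is the projection of $X$ from two generic points of $X$. This is again a glued formula, so the construction can be repeated. At each step the degree of $g_1$ is at least halved, yet it stays positive. Inequality \eqref{eq:codim} provides enough projections to reach a contradiction.

\subsection{Consequences for tensors and Chow forms}
Our starting point was the paper of Berkesch Zamaere, Erman, Kummini and Sam \cite{BEKS}. Their \emph{tensor complexes} are the complexes $F(\LL)_\bullet$ for $a$ multilinear forms on a product of projective spaces. For suitable $\LL$, they resolve Cohen--Macaulay modules on the \emph{hyperdeterminantal variety} of systems with a common zero. In the boundary format $a=n+1$, they give determinantal formulas for the hyperdeterminant \cite[\S9]{BEKS}. We show that there are no others.

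\begin{cor}\label{cor:tensor}
Let $X=\PP^{n_1}\times\dots\times\PP^{n_m}$, where $n=\sum n_i\ge 2$.
\begin{compactenum}[\rm (i)]
\item If $a\ge n+2$, then every graded maximal Cohen--Macaulay module of rank one on the hyperdeterminantal variety is resolved by a tensor complex.
\item Let $a=n+1$, and assume that $X$ is neither $\PP^n$ nor $\PP^1\times\PP^{n-1}$. With finitely many exceptions $X$, every determinantal formula for the hyperdeterminant is equivalent to the differential of a tensor complex.
\end{compactenum}
\end{cor}

For $m=1$, part (i) is a classical fact about maximal minors \cite[Chapter~9]{BV}. The next result applies to an arbitrary smooth variety.

\begin{cor}\label{cor:chow}
Let $X$ be a smooth projective variety of dimension $n\ge2$, embedded by a sufficiently high power of an ample line bundle.
\begin{compactenum}[\rm (i)]
\item The Chow form of $X$ is the determinant of a matrix of linear forms in the Pl\"ucker coordinates if and only if $X$ carries an Ulrich line bundle.
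\item If $n\ge4$ and $\operatorname{Pic}X\cong\mathbb Z$, then $\Res_X$ has no determinantal formula.
\end{compactenum}
\end{cor}

All of these results concern homogeneous matrices and the first power of the resultant. We make no claim about Pfaffian formulas, forms of unequal degrees, or hyperdeterminants outside the boundary format.

\subsection{Outline}
In \S\ref{sec:notation} we fix notation and describe the singularities of $Y$. Split formulas are classified in \S\ref{sec:split}. In \S\ref{sec:glued} we attach a formula of size two to a glued formula, and in \S\ref{sec:two} we study formulas of size two. Theorem~\ref{thm:main} is proved in \S\ref{sec:descent}, and its consequences in \S\ref{sec:applications}. Examples appear in \S\ref{sec:examples}. Appendix~\ref{sec:position} collects the facts about general position that we use.

\section{Notation and the resultant hypersurface}\label{sec:notation}

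Throughout, $X\subseteq\PP(W)$ is an irreducible nondegenerate variety of dimension $n\ge2$, codimension $c$ and degree $\delta$, and $W$ is the space of linear forms. We allow $X$ to be singular unless we say otherwise, because our induction passes to projections of $X$.

For $a\ge n+1$, let $A=W^a$ be the affine space of \defi{systems} $f=(f_1,\dots,f_a)$, and let $S$ be its coordinate ring. The incidence variety
\[
Z=\{(f,x)\in A\times X\mid f(x)=0\}
\]
is a vector bundle over $X$. The projection $\pi\colon Z\to A$ is birational onto its image $Y$, which has codimension $p=a-n$. A zero $x$ of $f$ is \defi{simple} if $X$ is smooth at $x$ and the $a\times n$ Jacobian matrix $df(x)$ has rank $n$.

Except in \S\ref{subsec:complex} and \S\ref{sec:split}, we take $a=n+1$. Then $Y=V(\Res)$, where $\Res=\Res_X$ has degree
\[
\Delta:=(n+1)\delta .
\]

\subsection{The complex $F(\LL)_\bullet$}\label{subsec:complex}
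Let $X$ be smooth and let $\LL$ be a line bundle on $X$; we also write $\LL$ for its pullback to $Z$. By \cite[Theorem~5.1.2]{We}, the object $\mathbf R\pi_*\LL$ is represented by a minimal graded free complex with terms
\begin{equation}\label{eq:terms}
F(\LL)_i=\bigoplus_{j=0}^a\rH^{j-i}(X,\LL(-j))\otimes\bigwedge^j\Bbbk^a\otimes S(-j).
\end{equation}
For a Segre variety this is the definition of a tensor complex \cite[\S2.3]{BEKS}.

When $a=n+1$, condition \eqref{eq:vanishing} says that $F(\LL)_i=0$ for $i\ne0,1$. In that case $F(\LL)_\bullet$ resolves $\pi_*\LL$, which is supported on $Y$ and has length one at its generic point. So the determinant of the differential is $\Res$. If $c\ge2$, then $\pi_*\LL$ needs two generators at a system with exactly two zeros, so the matrix has size at least two. This proves Theorem~\ref{thm:known}.

\subsection{Generic points and inner projections}
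By \defi{generic points} $x_1,\dots,x_m$ of $X$ we mean the tautological points with coordinates in the field $\Bbbk(X^m)$. Over this field, let $A_{x_1\cdots x_m}$ be the linear space of systems that vanish at all the $x_i$. Let $X_{x_1\cdots x_m}$ be the closure of the image of $X$ under projection from their span. Thus $A_{x_1\cdots x_m}$ is the space of systems on $X_{x_1\cdots x_m}$.

By Lemma~\ref{lem:position}, if $m<c$ then this projection is birational, and its image has codimension $c-m$ and degree $\delta-m$. We write $T_{x_1\cdots x_m}$ for the resultant of the image. It is an absolutely irreducible form of degree $\Delta-m(n+1)$ on $A_{x_1\cdots x_m}$. To apply our results to a projection, we extend scalars to an algebraic closure. This does not affect divisibility or ideal membership.

For a single generic point $x$, the space $A_x$ is the generic fiber of $Z\to X$. In particular, its function field is $\Bbbk(Y)$.

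\subsection{The double locus}
Assume that $c\ge2$. For $f\in A_x$ and $\xi\in A$, put
\[
\lambda_x(f,\xi)=\det\bigl(\xi(x)\mid df(x)\bigr).
\]
This is a linear form in $\xi$. Its coefficients are, up to constants, the maximal minors of an $(n+1)\times n$ matrix of independent variables. They have no common factor, and they vanish exactly where $x$ is not a simple zero.

\begin{lemma}\label{lem:derivative}
After scaling $T_x$, we have $d\Res_f(\xi)=T_x(f)\,\lambda_x(f,\xi)$ for $f\in A_x$. A point of $A_x$ is singular on $Y$ if and only if it lies on $V(T_x)$.
\end{lemma}

\begin{proof}
At the generic $f\in A_x$, the hypersurface $Y$ is smooth with tangent space $\lambda_x(f,\cdot)=0$. Hence $d\Res=T'\lambda_x$ for a nonzero form $T'$ of degree $\Delta-1-n$. The generic point of $V(T_x)$ is a system with exactly two zeros, both simple. By Zariski's main theorem, $Y$ is singular there. So $T_x$ divides $T'$, and the two forms have the same degree.

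For the last claim we must show that $\lambda_x(f,\cdot)=0$ implies $T_x(f)=0$. In that case $df(x)$ kills a tangent direction at $x$, and this direction is a point of $X_x$ at which $f$ vanishes.
\end{proof}

Let $D\subset Y$ be the closure of the image of $A_{x_1x_2}$. It is irreducible, of codimension two in $A$. At its generic point, $Y$ consists of two smooth sheets. They meet transversally, because $\lambda_{x_1}$ and $\lambda_{x_2}$ are independent. We call such a singularity a \defi{node}. The generic point of $V(T_x)$ maps to the generic point of $D$.

If $\Phi$ is a determinantal formula for $\Res$, then $N=\coker\Phi$ is a graded maximal Cohen--Macaulay module of rank one over $S/(\Res)$, and it is not cyclic. A torsion-free module of rank one over a node is either free or isomorphic to the normalization.

\begin{defn}
The formula $\Phi$ is \defi{glued} if $N$ is free at the generic point of $D$, that is, if $\Phi$ has corank one there. Otherwise it is \defi{split}.
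\end{defn}

\section{Split formulas}\label{sec:split}

In this section $X$ is smooth and $a\ge n+1$ is arbitrary.

\begin{prop}\label{prop:split}
Let $N$ be a graded maximal Cohen--Macaulay module of rank one on $Y$. If $a=n+1$, assume that $c\ge2$ and that $N$ is not free at the generic point of $D$. Then there is a unique line bundle $\LL$ on $X$ such that, up to a shift of the grading, $F(\LL)_\bullet$ is the minimal free resolution of $N$.
\end{prop}

\begin{proof}
Let $J_r\subset Z$ be the locus where the kernel of $df(x)$ has dimension at least $r$. For each $x$, the map $f\mapsto df(x)$ is onto the space of $a\times n$ matrices. So $J_r$ has codimension $r(p+r)$ in $Z$. In particular, $\pi$ is unramified away from the locus $J_1$, whose codimension is at least two.

The systems with two distinct zeros form a set of codimension at least $p$ in $Y$, and its closure is $D$ when $p=1$. Hence there is an open set $Y^\circ\subset Y$ with the following properties. The complements of $Y^\circ$ and of $Z^\circ=\pi^{-1}(Y^\circ)$ have codimension at least two, the map $Z^\circ\to Y^\circ$ is finite, and $Y^\circ$ is smooth except for nodes along $D$ when $p=1$.

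By hypothesis, $N$ is stable under multiplication by $\pi_*\cO_Z$ in codimension one. Since $N$ satisfies $(S_2)$, this holds on all of $Y^\circ$. Thus $N|_{Y^\circ}$ is the direct image of a unique reflexive sheaf of rank one on $Z^\circ$. As $Z$ is a vector bundle over the smooth variety $X$, this sheaf is the pullback of a unique line bundle $\LL$ on $X$. Taking sections gives $N\cong\rH^0(Z,\LL)$. The gradings agree up to a shift, since the only units on $Z$ are constants.

It remains to show that $E=\mathbf R\pi_*\LL$ has no higher cohomology. By Grothendieck duality,
\[
E':=\mathbf R\Hom(E,S)[p]\cong\mathbf R\pi_*(\LL^{-1}\otimes\omega_Z).
\]
Since $N$ is Cohen--Macaulay, dualizing the map $N\to E$ gives a map $E'\to\Ext^p(N,S)$. The induced map $\rH^0(E')\to\Ext^p(N,S)$ is an isomorphism over $Y^\circ$. It is therefore an isomorphism, since both modules are the sections of their restrictions to $Y^\circ$. So $E'\to\Ext^p(N,S)$ splits, and $E\cong N\oplus E_+$, where $E_+$ has cohomology in positive degrees only.

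Suppose that $E_+\ne0$. Let $\eta$ be a generic point of its support, of codimension $h$ in $A$, and let $r$ be the dimension of $\pi^{-1}(\eta)$. At $\eta$, the complex $E_+$ has nonzero cohomology of finite length in some degree $i$ with $1\le i\le r$. By local duality, $E'$ has nonzero cohomology at $\eta$ in degree $h-i-p$. This degree is at most $r$, so $h\le p+2r$. On the other hand, an $r$-dimensional component of $\pi^{-1}(\eta)$ lies in $J_r$. Counting dimensions gives
\[
h\ge p+r+r(p+r)>p+2r,
\]
a contradiction.
\end{proof}

\section{Glued formulas}\label{sec:glued}

In this section $c\ge3$, and $\Phi$ is a glued formula with cokernel $N$. We abbreviate
\[
A''=A_{x_1x_2},\qquad T=T_{x_1x_2}.
\]

\subsection{The gluing function}\label{subsec:gluing}
Embed $N$ in $\Bbbk(Y)$ as a homogeneous fractional ideal. The coordinate ring of $A_x$ is a polynomial ring over $\Bbbk(X)$ with fraction field $\Bbbk(Y)$. So there is a homogeneous $w\in\Bbbk(Y)$, unique up to $\Bbbk(X)^\times$, such that the functions
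\[
\nu_x:=\nu/w\qquad(\nu\in N)
\]
are polynomials on $A_x$ with no common factor. Each $\nu$ thus gives two polynomials $\nu_{x_1}$ and $\nu_{x_2}$ on $A''$. They vanish identically exactly when $T_x$ divides $\nu_x$.

Choose a homogeneous $\nu^0\in N$ that generates $N$ at the generic point of $D$. Then $T_x$ does not divide $\nu^0_x$, for otherwise it would divide every $\nu_x$. The \defi{gluing function} is the rational function $u=\nu^0_{x_1}/\nu^0_{x_2}$ on $A''$. It is homogeneous of degree zero, and $\nu_{x_1}=u\,\nu_{x_2}$ on $A''$ for every $\nu\in N$. Write
\[
u=g_1/g_2,
\]
where $g_1$ and $g_2$ are coprime forms. Their common degree $e=e(\Phi)$ is the \defi{gluing degree}. Interchanging $x_1$ and $x_2$ inverts $u$ and preserves the prime $(T)$. Hence $T$ divides neither $g_1$ nor $g_2$.

\begin{lemma}\label{lem:firstbound}
The transpose $\Phi^{\mathsf T}$ is also glued, and $\min\{e(\Phi),e(\Phi^{\mathsf T})\}<\Delta/2$.
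\end{lemma}

\begin{proof}
Transposition preserves corank. On $A_x$ the adjugate of $\Phi$ has rank one, so $(\adj\Phi)_{ji}=\kappa\,\mu_j\nu_i$. Here $\kappa$ is a polynomial, the $\nu_i$ are the polynomials attached to the generators of $N$, and the $\mu_j$ are those attached to the generators of $\coker\Phi^{\mathsf T}$.

The form $d\Res=\sum(\adj\Phi)_{ji}\,d\Phi_{ij}$ is nonzero on $A_x$. So for some $i$ and $j$ we have $\mu_j\nu_i\ne0$ and $\deg\mu_j+\deg\nu_i<\Delta$. After transposing, we may assume that $\deg\nu_i<\Delta/2\le\deg T_x$. Then $\nu_i$ has nonzero restriction to $A''$ on the sheet through $x_1$, and $g_1$ divides this restriction.
\end{proof}

\subsection{Local structure}\label{subsec:local}
For a point $\eta$ of the scheme $A$, let $(R,\fm)$ be the completion of the strict henselization of $\cO_{A,\eta}$, and put $N_R=N\otimes R$. Since $N_R$ is maximal Cohen--Macaulay over $R/(\Res)$, it is the intersection of its localizations at the primes of height one of this ring.

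Let $x_i$ be an isolated zero of $\eta$. The completed local ring $R_i$ of $Z$ at $(\eta,x_i)$ is finite over $R$. It is birational onto one branch $Y_i=V(y_i)$ of $Y$, where $y_i\in R$. Suppose that $(\eta,x_i)$ lies over the generic point of $X$. Then $R_i$ is regular, and we use $\nu\mapsto\nu_{x_i}$ to trivialize $N$ on $Y_i$. By Lemma~\ref{lem:derivative}, a prime $\fq$ of height one on $Y_i$ is of one of two types.
\begin{compactenum}[\rm (a)]
\item The hypersurface $Y$ is smooth at $\fq$, and $(N_R)_\fq=(R_i)_\fq$.
\item The prime $\fq$ is a node over the generic point of $D$. Then $(N_R)_\fq$ consists of the pairs of regular functions on the two sheets whose values on the double locus satisfy $a_1=ua_2$. In particular, it contains every pair that vanishes on the double locus.
\end{compactenum}

Now let $\zeta$ be a point of $A''$ of codimension at most two, and let $\eta$ be its image in $A$. By Lemma~\ref{lem:pinch}, both $x_1$ and $x_2$ are isolated zeros of $\eta$, and at least one is simple. The ring $R_{12}=R_1\otimes_RR_2$ is the completed strict henselization of $\cO_{A'',\zeta}$. It is regular, of dimension $\dim R-2$. Put
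\[
N_{12}=\{(a_1,a_2)\in R_1\oplus R_2\mid g_2a_1=g_1a_2\text{ in }R_{12}\}.
\]
Restriction to the two branches gives a map $N_R\to N_{12}$. The next lemma provides a map in the other direction; we extend elements of $N_{12}$ by zero on all other branches.

\begin{lemma}\label{lem:multiplier}
There is an element $t\in R$ that generates the ideal $(T)$ in $R_{12}$ and satisfies $tN_{12}\subseteq N_R$. After inverting $t$, we have $(\Res)=(y_1y_2)$ and $R_i=R/(y_i)$.
\end{lemma}

\begin{proof}
Write $\Res=y_1y_2\tau$ in $R$. Over $R_1$, Lemma~\ref{lem:derivative} gives $y_2\tau\,dy_1=T_{x_1}\lambda_{x_1}$. The coefficients of $\lambda_{x_1}$ have no common factor, so there is $\beta_1\in R_1$ with
\[
dy_1=\beta_1\lambda_{x_1},\qquad T_{x_1}=\beta_1y_2\tau .
\]
Define $\beta_2\in R_2$ in the same way.

The ring $R/(y_i)$ satisfies $(S_2)$, and its singularities in codimension one are nodes. The element $\beta_i$ vanishes over these nodes, because $dy_i$ does and $\lambda_{x_i}$ does not. Hence $\beta_iR_i\subseteq R/(y_i)$. Lift $\beta_1$ and $\beta_2$ to $R$, and set $t=\beta_1\beta_2\tau$. The last assertion of the lemma is now clear.

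Differentiate $T_{x_1}=\beta_1y_2\tau$ in the directions of $A_{x_1}$, and pass to $R_{12}$. This gives $dT_{x_1}=t\lambda_{x_2}$. Lemma~\ref{lem:derivative}, applied to $X_{x_1}$, gives $dT_{x_1}=T\lambda_{x_2}$ up to a scalar. So $t$ generates $(T)$ in $R_{12}$.

Finally, let $(a_1,a_2)\in N_{12}$. We check that $(ta_1,ta_2,0,\dots,0)$ lies in $N_R$ at each prime $\fq$ of height one. This is clear if $\fq$ lies on neither $Y_1$ nor $Y_2$, or if it is of type (a). At the node $Y_1\cap Y_2$, it follows from the definition of $N_{12}$. Every other node on $Y_1\cup Y_2$ is either a self-intersection of some $Y_i$ or lies on $V(\tau)$. In both cases $t$ vanishes there, and (b) applies.
\end{proof}

\subsection{Projecting a formula}
The next result is the key step of the descent.

\begin{prop}\label{prop:project}
Let $\Phi$ be a glued formula, and assume that $c\ge3$.
\begin{compactenum}[\rm (i)]
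\item The greatest common divisor of the entries of $\adj\Phi$, restricted to $A''$, is $g_1g_2T^j$ for some $j\ge0$.
\item We have $T\in(g_1,g_2)$.
\end{compactenum}
\end{prop}

\begin{proof}
For (i), let $\zeta$ be a point of codimension one with $T(\zeta)\ne0$. Then $t$ is a unit, so $N_R=N_{12}$ and $R_i=R/(y_i)$. One of $g_1,g_2$ is a unit at $\zeta$, say $g_2$. Lift $g_1/g_2$ to $g\in R$. The module $N_{12}$ is generated by $(g,1)$ and $(y_2,0)$, with presentation matrix
\[
\begin{pmatrix}y_2&0\\-g&y_1\end{pmatrix}.
\]
So its first Fitting ideal is $(y_1,y_2,g)$. This ideal is also generated by the entries of $\adj\Phi$, and its image in $R_{12}$ is $(g_1g_2)$.

For (ii), we may assume that $e>0$. The ideal $(g_1,g_2)$ is unmixed, so it suffices to check membership at a generic point $\zeta$ of $V(g_1,g_2)$. There $\dim R=4$. Consider the exact sequence
\[
0\longrightarrow N_{12}\longrightarrow R_1\oplus R_2\longrightarrow R_{12}\longrightarrow Q\longrightarrow0,
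\]
in which the middle map is $(a_1,a_2)\mapsto g_2a_1-g_1a_2$.

We claim that $Q$ has finite length. By symmetry, assume that $x_2$ is simple. Then $R\to R_2$ is onto, hence so is $R_1\to R_{12}$, and $Q$ is a quotient of $R_{12}/(g_2)$. At a nonmaximal prime containing $g_2$, both $g_1$ and $T$ are units. So $t$ is a unit there, the map $R_2\to R_{12}$ is onto, and $Q$ vanishes. This proves the claim.

The modules $R_1\oplus R_2$ and $R_{12}$ have depths three and two, so $\rH^2_\fm(N_{12})\cong Q$. By Lemma~\ref{lem:multiplier}, multiplication by $t$ on $N_{12}$ factors through $N_R$. Since $N_R$ has depth three, $t$ annihilates $Q$. As $Q$ surjects onto $R_{12}/(g_1,g_2)$, we conclude that $T\in(g_1,g_2)R_{12}$.
\end{proof}

\subsection{Gluing degree zero}
Proposition~\ref{prop:project}(ii) says nothing when $e=0$. We treat this case directly.

\begin{prop}\label{prop:zero}
Let $X$ be smooth, with $c\ge4$. Assume that $X$ is cut out by quadrics and contains no linear space of dimension $n-1$. Then every glued formula has $e>0$.
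\end{prop}

\begin{proof}
Suppose that $e=0$, so that $u=u(x_1,x_2)$ is a rational function on $X\times X$. We first show that
\[
\theta:=u(x_1,x_2)\,u(x_2,x_3)\,u(x_3,x_1)
\]
equals $1$. Let $\eta$ be the image of the generic point of $A_{x_1x_2x_3x_4}$. By Lemma~\ref{lem:position}, $\Res=y_1y_2y_3y_4$ in $R$, where the $y_i$ form a regular system of parameters. By \S\ref{subsec:local}, $N_R$ is the kernel of
\[
\bigoplus_iR/(y_i)\longrightarrow\bigoplus_{i<j}R/(y_i,y_j),\qquad(a_i)\mapsto\bigl(a_i-u(x_i,x_j)a_j\bigr).
\]
The cokernel is nonzero, since the target needs six generators and the source has four. It vanishes at every prime containing at most two of the $y_i$. At the prime $(y_i,y_j,y_k)$, the map on fibers is a $3\times3$ matrix whose determinant is a unit times $\theta(x_i,x_j,x_k)-1$. So if $\theta\ne1$, the cokernel has finite length. It is then isomorphic to $\rH^2_\fm(N_R)$, which is impossible since $N_R$ has depth three.

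Thus $\theta=1$. Specializing $x_3$ to a general closed point gives $u(x_1,x_2)=\varphi(x_1)/\varphi(x_2)$ with $\varphi\in\Bbbk(X)^\times$. Replacing $w$ by $\varphi w$, we may assume that $u=1$. The fractional ideal $N'=w^{-1}N$ now agrees with $\cO_Y$ at the generic point of $D$. It also does so at every other prime of height one that comes from a divisor of $Z$ dominating $X$.

The remaining primes of height one come from the divisors $Z|_B$, where $B\subset X$ is a prime divisor. At such a prime $Y$ is smooth, because a general system vanishing at a given point of $X$ has no other zero, and this zero is simple. Let $m_B$ be the order of $N'$ there. If every $m_B$ is zero, then $N'=S/(\Res)$, contrary to the fact that $N$ is not cyclic. So fix $B$ with $m=m_B\ne0$.

A general secant line of $B$ is not contained in $X$. Otherwise, since $B$ is not linear, these lines would fill $X$. Every quadric containing $X$ would then contain the span of $B$, and $X$ would be linear. As $X$ is cut out by quadrics, the line through two generic points $x_1,x_2$ of $B$ meets $X$ in just these two reduced points.

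Let $\eta$ be the generic system vanishing at $x_1$ and $x_2$. These are its only zeros, and both are simple. We have $\dim R=4$ and $\Res=y_1y_2$. Local equations $t_1,t_2$ for $B$ at $x_1,x_2$ form a regular system of parameters of $R_{12}=R/(y_1,y_2)$. The description of $N'$ in codimension one gives an exact sequence
\[
0\longrightarrow N'_R\longrightarrow t_1^mR_1\oplus t_2^mR_2\longrightarrow t_1^mR_{12}+t_2^mR_{12}\longrightarrow0 .
\]
The last term is isomorphic to the ideal $(t_1^{|m|},t_2^{|m|})$, which has depth one. So $N'_R$ has depth two, a contradiction.
\end{proof}

\section{Formulas of size two}\label{sec:two}

The projections of $X$ contain linear divisors, namely the images of the exceptional divisors. So Proposition~\ref{prop:zero} does not apply to them. For formulas of size two we give a different argument, valid for every $X$. It uses a theorem of Bruns and Schw\"anzl \cite{BS}: the variety of $(n+1)\times n$ matrices of rank less than $n$ cannot be defined set-theoretically by fewer than $n+1$ equations.

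\begin{lemma}\label{lem:factor}
Let $g,g'\in S$ be coprime forms of positive degree with $V(g,g')\subseteq Y$. Then the restrictions of $g$ and $g'$ to $A_x$ have a nonconstant common factor.
\end{lemma}

\begin{proof}
Every component of $V(g,g')$ has codimension one in $Y$, so it is the image of a prime divisor of $Z$. If the conclusion fails, none of these divisors dominates $X$. Then $V(g,g')$ is the set of systems having a zero on $B$, for some nonempty closed set $B\subset X$ of pure dimension $n-1$.

Choose an $n$-dimensional subspace $U\subset W$ with no common zero on $B$. It defines a finite surjection $B\to\PP(U)$. A system in $U^{n+1}$ therefore has a zero on $B$ exactly when it fails to span $U$. Thus $g$ and $g'$ define the variety of $(n+1)\times n$ matrices of rank less than $n$. This is impossible, since $n+1\ge3$.
\end{proof}

\begin{prop}\label{prop:two}
Assume that $c\ge3$. Let
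\[
\Phi=\begin{pmatrix}g&h\\g'&h'\end{pmatrix}
\]
be a determinantal formula for $\Res$, with $\deg g=\deg g'=m<\Delta-2(n+1)$. Then $\Phi$ is glued, and $1\le e(\Phi)\le m/2$.
\end{prop}

\begin{proof}
Since $\Res$ is irreducible, all entries of $\Phi$ are nonzero, and the two entries in each column are coprime. The form $g$ is nonzero on $A_x$ because $m<\Delta$. It is nonzero on $A''$ because $m<\deg T_x$. So $\Phi$ is glued. By Proposition~\ref{prop:project}(i), $g_1g_2$ divides $g|_{A''}$, which gives $2e\le m$.

On $A_x$ the matrix $\Phi$ has rank one, so we may write
\[
(g,g')=v\cdot(q,q'),\qquad(h,h')=v'\cdot(q,q'),
\]
with $q$ and $q'$ coprime. Both $V(g,g')$ and $V(h,h')$ lie in $Y$. By Lemma~\ref{lem:factor}, the forms $v$ and $v'$ are nonconstant.

On $V(v,v')$ the matrix $\Phi$ vanishes, and hence so does $d\Res$. By Lemma~\ref{lem:derivative}, $V(v,v')\subseteq V(T_x)$. Since $T_x$ is irreducible and does not divide $g$, it follows that $v$ and $v'$ are coprime.

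We may now apply Lemma~\ref{lem:factor} to $X_x$ and the forms $v,v'$. It shows that the entries of $\Phi$ have a nonconstant common factor on $A''$. This factor is prime to $T$, because $\deg T>m$. Proposition~\ref{prop:project}(i) then gives $e\ge1$.
\end{proof}

\section{The descent}\label{sec:descent}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known} and Proposition~\ref{prop:split}, the line bundles satisfying \eqref{eq:vanishing} correspond bijectively to the equivalence classes of split formulas. We must show that there is no glued formula.

Put $\ell=\lceil\log_2\Delta\rceil$. By \eqref{eq:codim}, we have $c\ge2\ell+1$ and $\delta\ge c+1\ge2\ell+2$. Since $\Delta\ge3\delta$, this forces $\delta\ge8$. For $1\le j\le\ell-1$ we then have
\begin{equation}\label{eq:room}
\delta/2^j\le\delta-2j-2 .
\end{equation}
Indeed, for $j=1$ this follows from $\delta\ge8$, and for $j\ge2$ it follows from $\delta\ge2j+4$ and $2j+4\le2^{j+1}$.

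Let $X^{(j)}$ be the projection of $X$ from $2j$ generic points, taken over an algebraic closure of their field of definition. For $j\le\ell-1$, it has codimension $c-2j\ge3$, and its resultant has degree $\Delta_j=(n+1)(\delta-2j)$.

Suppose that $\Res_X$ has a glued formula. We claim that for each $j$ with $0\le j\le\ell-1$, the resultant of $X^{(j)}$ has a glued formula $\Phi_j$ with
\[
1\le e(\Phi_j)<\Delta/2^{j+1}.
\]
For $j=0$, this follows from Lemma~\ref{lem:firstbound} and Proposition~\ref{prop:zero}.

Let $j\ge1$, and let $g_1/g_2$ be the gluing function of $\Phi_{j-1}$. By \eqref{eq:room},
\[
1\le\deg g_1=\deg g_2<\Delta/2^j\le\Delta_j-2(n+1).
\]
By Proposition~\ref{prop:project}(ii), the resultant of $X^{(j)}$ equals $g_1h_2-g_2h_1$ for some forms $h_1,h_2$. These have positive degree, so
\[
\Phi_j=\begin{pmatrix}g_1&h_1\\g_2&h_2\end{pmatrix}
\]
is a determinantal formula. By Proposition~\ref{prop:two}, it is glued and $1\le e(\Phi_j)\le e(\Phi_{j-1})/2$. This proves the claim.

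For $j=\ell-1$, the claim gives $1\le e(\Phi_{\ell-1})<\Delta/2^\ell\le1$, which is absurd.
\end{proof}

\section{Resultants, hyperdeterminants and Chow forms}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:resultant}]
The cases $d=1$ and $n=1$ are classical. Let $n,d\ge2$, and let $X$ be the $d$th Veronese embedding of $\PP^n$. The line bundle $\cO_{\PP^n}(m)$ satisfies \eqref{eq:vanishing} exactly when
\[
\rH^0(\cO_{\PP^n}(m-2d))=0\quad\text{and}\quad\rH^n(\cO_{\PP^n}(m-(n-1)d))=0,
\]
that is, when
\begin{equation}\label{eq:range}
(n-1)d-n\le m\le2d-1 .
\end{equation}
Such an $m$ exists if and only if $(n-3)d\le n-1$. In that case Theorem~\ref{thm:known} gives a formula.

Now suppose that $(n-3)d>n-1$. The variety $X$ is cut out by quadrics and contains no lines. By Theorem~\ref{thm:main}, it remains to check \eqref{eq:codim}, which reads
\[
\binom{n+d}{n}-n-1\ \ge\ 2\lceil\log_2((n+1)d^n)\rceil+1 .
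\]
For $(n,d)=(4,4)$, $(5,3)$ and $(6,2)$, this says $65\ge23$, $50\ge23$ and $21\ge19$. When $d=2$, raising $n$ by one increases the left side by $n+1$ and the right side by at most $4$. Raising $d$ by one increases the left side by at least $\binom{n+2}{3}$ and the right side by at most $2n$. Every pair with $(n-3)d>n-1$ is reached from the three above by these steps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tensor}]
Part (i) is Proposition~\ref{prop:split}. For (ii), the hyperdeterminant of boundary format is the resultant of the Segre variety $X$ \cite[Theorem~14.3.1]{GKZ}, and $X$ is cut out by quadrics. Order the factors so that $n_1\ge\dots\ge n_m\ge1$, and put $r=n-n_1$. Our hypothesis says that $r\ge2$, so $X$ contains no linear space of dimension $n-1$.

We have $\delta=n!/\prod n_i!\le n^r$. So the right side of \eqref{eq:codim} is at most $2(r+1)\log_2(n+1)+3$. On the other hand,
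\[
c=\prod(n_i+1)-n-1\ \ge\ \max\{n_1r,\ 2^m-n-1\}.
\]
Since $n_1m\ge n$, one of $n_1$ and $m$ is at least $\sqrt n$. Hence \eqref{eq:codim} holds once $n$ is large, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chow}]
Let $X$ be embedded by the $d$th power of an ample line bundle. For $d\gg0$, it is cut out by quadrics and contains no lines. Both $c$ and $\delta$ grow like $d^n$, so \eqref{eq:codim} holds, and Theorem~\ref{thm:main} applies.

For (i), an Ulrich line bundle gives such a matrix by \cite{ES}. Conversely, such a matrix is a determinantal formula with all entries of degree $n+1$. It is equivalent to some $F(\LL)_\bullet$, and only the terms with $j=0$ and $j=n+1$ can then occur in \eqref{eq:terms}. So $\LL(-j)$ has no cohomology for $1\le j\le n$, which says that $\LL$ is Ulrich.

For (ii), let $H$ be the ample generator of $\operatorname{Pic}X$, and write $\cO_X(1)=H^{d'}$ and $\omega_X=H^\kappa$. Choose $m_0$ such that $H^m$ has sections for all $m\ge m_0$. If $\LL=H^m$ satisfies \eqref{eq:vanishing}, then $\rH^0(\LL(-2))=0$ and $\rH^n(\LL(1-n))=0$. By Serre duality, these give $m-2d'<m_0$ and $\kappa-m+(n-1)d'<m_0$. Hence $(n-3)d'<2m_0-\kappa$, which fails for $d'\gg0$.
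\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Five cubics]
Let $(n,d)=(4,3)$. Then \eqref{eq:range} forces $m=5$, and $F(\cO_{\PP^4}(5))_\bullet$ is
\[
S^{126}\oplus S(-4)^{75}\longleftarrow S(-1)^{75}\oplus S(-5)^{126}.
\]
Here $\Delta=405$ and $c=30$, so \eqref{eq:codim} holds. Thus this $201\times201$ matrix is, up to equivalence, the only determinantal formula for the resultant of five cubics.
\end{example}

\begin{example}[Five quartics]
Let $(n,d)=(4,4)$. Now \eqref{eq:range} asks for $8\le m\le7$. The choice $m=7$ gives the complex
\[
S(-3)^{10}\longleftarrow S^{330}\oplus S(-4)^{350}\longleftarrow S(-1)^{175}\oplus S(-5)^{495},
\]
which has one term too many. Here $\Delta=1280$. A glued formula would lead to a sequence of positive gluing degrees bounded by $639,319,\dots,2,1,0$. This descent uses $22$ inner projections, and the codimension $c=65$ leaves room for them.
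\end{example}

\begin{example}[Linear divisors]
The hypothesis on linear spaces in Theorem~\ref{thm:main} cannot be dropped. Suppose that $c\ge2$ and that $X$ contains a linear space $B$ of dimension $n-1$. Restricting a system to $B$ gives an $(n+1)\times n$ matrix of variables. Its maximal minors generate a prime ideal, and this ideal contains $\Res$. Hence one can append a column of forms of degree $\Delta-n$ to obtain a matrix with determinant $\Res$. This formula is glued, because the generic system in $D$ has no zero on $B$. For this reason $\PP^1\times\PP^{n-1}$ is excluded from Corollary~\ref{cor:tensor}(ii).
\end{example}

\appendix
\section{General position}\label{sec:position}

We keep the notation of \S\ref{sec:notation}. Both lemmas use the assumption that $\Bbbk$ has characteristic zero.

\begin{lemma}\label{lem:position}
Let $x_1,\dots,x_m$ be generic points of $X$.
\begin{compactenum}[\rm (i)]
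\item If $m\le c$, then the $x_i$ are independent, and their span meets $X$ in just these $m$ reduced points. The generic system in $A_{x_1\cdots x_m}$ has no other zeros, and all its zeros are simple.
\item If $m<c$, then projection from the $x_i$ is birational on $X$, and its image has degree $\delta-m$ and codimension $c-m$.
\end{compactenum}
\end{lemma}

\begin{proof}
Apply the general position theorem \cite[Chapter~III, \S1]{ACGH} to a general curve section of $X$. It shows that a general linear space of dimension $c$ meets $X$ transversally in $\delta$ points, any $c+1$ of which are independent. The $x_i$ lie in such a section, which gives the first assertion. Away from the base locus, $n+1$ general members of a linear system on $X$ have no common zero. At the $x_i$, their differentials span the cotangent space, because the base locus is reduced. This proves (i).

Birationality in (ii) follows from (i) for $m+1$ points. Blowing up the $x_i$ resolves the projection, and this gives the degree.
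\end{proof}

\begin{lemma}\label{lem:pinch}
Let $c\ge2$. The locus in $A_{x_1x_2}$ where $x_1$ is not a simple zero is irreducible of codimension two. At its generic point, $x_1$ is an isolated zero and $x_2$ is a simple zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:position}, the map $f\mapsto df(x_1)$ sends $A_{x_1x_2}$ onto the space of $(n+1)\times n$ matrices. This proves the first claim. The generic point of the locus is a generic system vanishing on the plane $\Pi$ spanned by $x_2$ and a generic tangent line $L$ at $x_1$. Its zeros are the points of $\Pi\cap X$.

Suppose that $\Pi\cap X$ contains a curve through $x_1$. This curve is not the line joining $x_1$ and $x_2$, so projection from $x_2$ maps it onto the image of $L$. Then $X_{x_2}$ contains its generic tangent line and is linear. This is impossible, since $X_{x_2}$ is nondegenerate of codimension $c-1\ge1$. So $x_1$ is isolated.

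Suppose that $x_2$ is not simple. Then the embedded tangent space at $x_2$ meets $L$. It does not contain $x_1$, so it meets the tangent space at $x_1$ in a hyperplane. Consider an irreducible family of $n$-planes in which two general members meet in an $(n-1)$-plane. Either the family lies in a fixed $(n+1)$-plane, or all its members contain a fixed $(n-1)$-plane. In the first case $c\le1$. In the second, projection from the fixed $(n-1)$-plane has zero differential on $X$, so $X$ is linear. Both cases contradict $c\ge2$.
\end{proof}

\begin{thebibliography}{BEKS}

\bibitem[An]{An} C.~Anghel, \emph{The recent counterexamples to the Eisenbud--Schreyer--Weyman Ulrich problem (2003) and to Hochster's small Cohen--Macaulay conjecture (1973): a survey, with a generalization to arbitrary dimension}, arXiv:2610.30027.

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

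\bibitem[Be]{Be} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem[BEKS]{BEKS} C.~Berkesch Zamaere, D.~Erman, M.~Kummini and S.~V~Sam, \emph{Tensor complexes: multilinear free resolutions constructed from higher tensors}, J. Eur. Math. Soc. \textbf{15} (2013), 2257--2295.

\bibitem[BS]{BS} W.~Bruns and R.~Schw\"anzl, \emph{The number of equations defining a determinantal variety}, Bull. London Math. Soc. \textbf{22} (1990), 439--445.

\bibitem[BV]{BV} W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem[CLO]{CLO} D.~Cox, J.~Little and D.~O'Shea, \emph{Using algebraic geometry}, 2nd ed., Springer, 2005.

\bibitem[DD]{DD} C.~D'Andrea and A.~Dickenstein, \emph{Explicit formulas for the multivariate resultant}, J. Pure Appl. Algebra \textbf{164} (2001), 59--86.

\bibitem[DE]{DE} A.~Dickenstein and I.~Z.~Emiris, \emph{Multihomogeneous resultant formulae by means of complexes}, J. Symbolic Comput. \textbf{36} (2003), 317--342.

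\bibitem[ES]{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem[GKZ]{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[Ha1]{Ha62} R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem[Ha2]{Ha94} R.~Hartshorne, \emph{Generalized divisors on Gorenstein schemes}, $K$-Theory \textbf{8} (1994), 287--339.

\bibitem[KV]{KV} D.~Kerner and V.~Vinnikov, \emph{Determinantal representations of singular hypersurfaces in $\PP^n$}, Adv. Math. \textbf{231} (2012), 1619--1654.

\bibitem[Kh]{Kh} A.~Khetan, \emph{The resultant of an unmixed bivariate system}, J. Symbolic Comput. \textbf{36} (2003), 425--442.

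\bibitem[We]{We} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Univ. Press, 2003.

\bibitem[WZ]{WZ} J.~Weyman and A.~Zelevinsky, \emph{Determinantal formulas for multigraded resultants}, J. Algebraic Geom. \textbf{3} (1994), 569--597.

\end{thebibliography}

\end{document}
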